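\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hp}{\mathbb H}
\newcommand{\Tc}{\mathcal T}
\newcommand{\BM}{\mathcal B_M}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Uniqueness for the 2-D Euler equations on domains with obtuse and reentrant corners: generic data and H\"older data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
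\maketitle

\begin{abstract}
We prove uniqueness theorems for the Euler equations in bounded simply connected planar domains, for bounded vorticities that may change sign and vary up to the boundary. If the domain has finitely many corners, with angles below $3\pi/2$, uniqueness on any bounded time interval holds for an open and dense set of data. This covers every convex polygon. If the angles lie in $[3\pi/4,\pi)$, global uniqueness holds for every Lipschitz initial vorticity. With no assumption at all on the boundary, it holds for a dense $G_\delta$ set of data.
\end{abstract}

\section{Introduction}

Let $\Om\subset\R^2\simeq\C$ be a bounded simply connected open set. An ideal incompressible fluid filling $\Om$ obeys the Euler equations
\begin{equation}\label{E}
\pa_tu+u\cdot\nabla u+\nabla p=0,\qquad \dv u=0,\qquad u\cdot n|_{\pa\Om}=0 .
\end{equation}
In terms of the vorticity $\om=\curl u$ they read
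\begin{equation}\label{V}
\pa_t\om+\dv(u\om)=0,\qquad u=K[\om]:=\nabla^\perp\psi,\qquad \Delta\psi=\om,\quad\psi\in H^1_0(\Om).
\end{equation}
By a \emph{solution} on $[0,T]$ we mean a function $\om\in L^\infty((0,T)\times\Om)$, weak-$*$ continuous in time, that satisfies \eqref{V} in the sense of distributions. This is equivalent to the weak form of \eqref{E} with finite energy and bounded vorticity \cite[Sect.~3.2]{LZ}. G\'erard-Varet and Lacave \cite{GL} proved that every $\om_0\in L^\infty(\Om)$ gives rise to a global solution.

In smooth domains the solution is unique, by Wolibner \cite{Wol} for regular data and by Yudovich \cite{Yud} for bounded vorticity. Yudovich's theorem was extended to rectangles by Bardos, Di Plinio and Temam \cite{BDT}, and to corners of angle at most $\pi/2$ by Lacave, Miot and Wang \cite{LMW} and by Di Plinio and Temam \cite{DT}. Agrawal and Nahmod \cite{AN2} extended it to a class of domains without corners that includes those of class $C^{1,\nu}$, $\nu>1/2$.

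At a corner wider than $\pi/2$ the gradient of the velocity blows up like a power of the distance, and much less is known. The theorems of Lacave \cite{La}, Lacave and Zlato\v s \cite{LZ} and Han and Zlato\v s \cite{HZ1,HZ2} require the vorticity to be constant near the singular part of the boundary. The theorem of \cite{AN1}, for an obtuse sector, requires it to be nonnegative and supported on one side of the bisector. The general case is posed as an open problem in \cite{LZ,AN2}. To our knowledge it has been open even for smooth data. The classical theory is not available there: Guo \cite{Guo} showed that an obtuse sector preserves no $H^s$ regularity of the velocity with $s>2$.

\emph{We prove uniqueness at obtuse and reentrant corners with no condition on the sign or on the support of the vorticity.} We use the class of domains of \cite{LMW}, with wider angles allowed:
\begin{description}
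\item[(H)] $\pa\Om$ is a Jordan curve, of class $C^{2,\nu}$ ($\nu>0$) outside finitely many points $x_1,\dots,x_N$. Near $x_k$, the domain coincides with a sector of angle $\theta_k\in(0,3\pi/2)\setminus\{\pi\}$.
\end{description}
Let $\BM$ be the closed ball of radius $M$ in $L^\infty(\Om)$, equipped with the $L^1$ distance. It is a complete metric space, and every $L^p$ distance with $p<\infty$ defines the same topology on it.

\begin{theorem}\label{thm:generic}
Assume (H) and let $M,T>0$. There is an open and dense set $\mathcal G\subset\BM$ such that \eqref{V} has exactly one solution on $[0,T]$ for every $\om_0\in\mathcal G$.
\end{theorem}

The set $\mathcal G$ is also weak-$*$ open in $\BM$, so membership puts no restriction on the behavior of $\om_0$ near the corners. It can be described explicitly. Call $x_k$ a \emph{singular corner} if $\theta_k>\pi/2$. For such a corner, fix a conformal map $\Phi_k$ from the upper half-plane $\Hp$ onto $\Om$ with $\Phi_k(0)=x_k$, and set
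\begin{equation}\label{def:a}
a_k(\om)=\int_\Om P_k\,\om\dd x,\qquad P_k=\frac1\pi\,{\rm Im}\,\frac1{\Phi_k^{-1}} .
\end{equation}
This is the coefficient of the leading singularity of $\psi$ at $x_k$. Its sign tells in which direction the fluid goes around the corner. We will see that $t\mapsto a_k(\om(t))$ is continuous, and differentiable at each of its zeros. A zero is \emph{simple} if the derivative does not vanish there. The set $\mathcal G$ consists of the data to which the first part of the following criterion applies.

\begin{theorem}\label{thm:crit}
Assume (H) and let $\om$ be a solution on $[0,T]$. Suppose that, for each singular corner, all the zeros of $t\mapsto a_k(\om(t))$ in $[0,T]$ are simple. Then $\om$ is the only solution with its initial data. At a corner with $\theta_k<\pi$, it is enough that $[0,T]$ splits into finitely many intervals on each of which $a_k(\om(t))$ is nonnegative or nonpositive.
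\end{theorem}

For H\"older data and wide convex corners there is no exceptional set at all.

\begin{theorem}\label{thm:holder}
Let $\alpha\in(0,1]$ and assume (H) with
\[
\frac{2+\alpha}{1+\alpha}\,\frac\pi2\le\theta_k<\pi\qquad\text{for all }k .
\]
Then \eqref{V} has exactly one global solution for every $\om_0\in C^{0,\alpha}(\overline\Om)$.
\end{theorem}

For Lipschitz data the condition is $3\pi/4\le\theta_k<\pi$, which holds in every regular polygon with at least eight sides. Finally, a weaker form of Theorem \ref{thm:generic} needs nothing on the boundary.

\begin{theorem}\label{thm:any}
Let $\Om$ be any bounded simply connected open set. Given $\om_0\in L^\infty(\Om)$ and $T,\e>0$, there is $\chi:\Om\to[0,1]$, equal to $1$ outside a set of measure less than $\e$, such that the datum $\chi\om_0$ has exactly one solution on $[0,T]$. For every $M$, the data with exactly one global solution contain a dense $G_\delta$ subset of $\BM$.
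\end{theorem}

We now describe the methods. The proofs in \cite{Yud,BDT,LMW,DT} show that the velocity is almost Lipschitz, possibly after a conformal change of variables. For Theorem \ref{thm:crit} we keep the singularity and compensate for it. Let $\ell$ be the signed hyperbolic distance to the bisector of a corner of angle $\theta$, and let $\gamma=\theta/\pi-1$. To leading order, the strain felt by a particle is exactly $|\gamma|\,|\dd\ell/\dd t|$. As long as the flow keeps its direction, a weight $e^{\pm\mu\ell}$ with $\mu>|\gamma|$ therefore absorbs the strain. By Hardy's inequality, the Dirichlet problem tolerates this weight when $\mu<1/2$. The two conditions are compatible precisely for $\pi/2<\theta<3\pi/2$. A different, time-dependent weight was used at an obtuse corner in \cite{AN1}. The conjugation of the Laplacian by a weight is Agmon's method \cite{Ag}, and the loss of exponent in our Gronwall argument is in the spirit of \cite{BC}.

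For the density statements, a fixed point argument removes the vorticity from exactly those particles that would come close to the boundary in the resulting flow. A transversality argument then eliminates the multiple zeros. The passage from a dense set to a $G_\delta$ set is a standard use of Baire's theorem. Galeati \cite{Gal} applies it to $L^2$ velocities, where the dense set comes from the classical theory. Here the dense set has to be constructed.

In Theorem \ref{thm:holder} the flow may reverse infinitely often. Put $b=\min_k2\theta_k/\pi-1$. We show that a particle at conformal distance $y$ from the boundary is deformed by a factor of order at most $y^{b-1}$, whatever the number of reversals. We also show that its vorticity differs from the nearby boundary value by $O(y^{\alpha b})$. The hypothesis on the angles says that the product of these two quantities is bounded. Both estimates use the area coordinate along the boundary that was introduced in \cite{AN2}.

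These results do not decide uniqueness for every bounded vorticity. Density is proved in $L^p$, $p<\infty$, and not in $L^\infty$. For angles $\theta_k\ge3\pi/2$ we only have Theorem \ref{thm:any}, and we do not know whether the range of angles in Theorem \ref{thm:holder} is optimal.

Section \ref{s2} contains the estimates on the Biot--Savart law and Section \ref{s3} the tools on the Lagrangian flow. Theorem \ref{thm:crit} is proved in Section \ref{s4}, Theorems \ref{thm:any} and \ref{thm:generic} in Section \ref{s5}, and Theorem \ref{thm:holder} in Section \ref{s6}. The boundary estimate needed for the latter is postponed to Section \ref{s7}.

\medskip

\textbf{Notations.} The constants $C,c>0$ may depend on $\Om$, $M$, $T$ and on the data under consideration, and $f\approx g$ means $cg\le f\le Cg$. The letter $E$ stands for a nonnegative function on $\Om$, possibly depending on time, such that
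\[
\int_\Om e^{cE}\dd x\le C\quad\text{uniformly in time}.
\]
Like $C$, it may change at each occurrence. Matrices carry the operator norm, and $\|\cdot\|_p$ is the norm of $L^p(\Om)$.

\section{Conformal Mapping and Biot--Savart Law}\label{s2}

In this section $\om\in\BM$ and $u=K[\om]$. Let $\mathcal Cf(z)=\frac1{2\pi}\int\frac{f(\zeta)}{z-\zeta}\dd\zeta$. We recall that if $|f|\le1$ and $f$ is supported in a disk $B$ of radius $r$, then for $z,z'$ in the doubled disk $2B$,
\begin{equation}\label{CZ}
|\mathcal Cf(z)|\le Cr,\quad|\mathcal Cf(z)-\mathcal Cf(z')|\le C|z-z'|\log\frac{8r}{|z-z'|},\quad\int_{2B}e^{c|\nabla\mathcal Cf|}\le Cr^2,
\end{equation}
with absolute constants. The last bound is the Calder\'on--Zygmund inequality with constant $Cp$ in $L^p$ \cite{Stein}.

\subsection{Arbitrary domains}

The function $\psi$ differs from the Newtonian potential of $\om\mathbf 1_\Om$ by a bounded harmonic function. Hence on each compact set $Q\subset\Om$ the field $u$ is bounded and log-Lipschitz, uniformly in $\om\in\BM$, and
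\begin{equation}\label{interior}
\int_Qe^{c_0|\nabla u|/M}\dd x\le C_Q,\qquad c_0>0\text{ absolute}.
\end{equation}
Fix a conformal map $\Tc$ from $\Om$ onto the unit disk $D$ and set $d=1-|\Tc|$. Fix a smooth $\eta:\R_+\to[0,1]$ with $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$, and set $\eta_\e=\eta(d/\e)$.

\begin{lemma}\label{lem:flux}
The quantity $\kappa(\e):=\sup_{\om\in\BM}\int_\Om|K[\om]\cdot\nabla\eta_\e|\dd x$ tends to $0$ with $\e$.
\end{lemma}

\begin{proof}
The integral is conformally invariant. In polar coordinates on $D$ it is at most
\[
\frac C\e\int_{1-2\e}^{1-\e}\int_0^{2\pi}|\pa_\vartheta\psi|\dd\vartheta\dd r .
\]
The Green function $G_D(re^{i\vartheta},r'e^{i\vartheta'})$ is monotone in $\cos(\vartheta-\vartheta')$. For $r\ge1-2\e$, its total variation in $\vartheta$ is therefore at most
\[
\frac1\pi\log\frac{1-rr'}{|r-r'|}\le\log\Big(1+\frac{4\e}{|r-r'|}\Big).
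\]
Let $k_\e(r')$ be the mean of the right-hand side over $r\in[1-2\e,1-\e]$. Then $k_\e\le C$, and $k_\e(r')\to0$ for each $r'<1$. Since $\kappa(\e)\le CM\int_\Om k_\e(|\Tc(x)|)\dd x$, dominated convergence concludes.
\end{proof}

\subsection{Domains with corners}

Assume (H). Write $z=\xi+iy$, $B_r=\{|z|<r\}$ and $B_r^+=B_r\cap\Hp$. A \emph{chart} at $p\in\pa\Om$ is a conformal map $\Phi$ from some $B_{r_0}^+$ onto a neighborhood of $p$ in $\Om$ that sends the diameter into $\pa\Om$ and $0$ to $p$. Let $\theta$ be the angle at $p$, with $\theta=\pi$ at a smooth point, and set
\[
\gamma=\frac\theta\pi-1,\qquad J=|\Phi'|^2 .
\]
The singular corners are the points with $0<|\gamma|<1/2$. After decreasing $r_0$,
\begin{equation}\label{Phi}
J\approx|z|^{2\gamma},\qquad\Phi''/\Phi'=\gamma/z+O(1).
\end{equation}
At a smooth point this is the Kellogg--Warschawski theorem \cite[Theo.~3.5 and 3.6]{Pom}. At a corner, Schwarz reflection applied to $(\Phi-p)^{\pi/\theta}$ gives $\Phi'=z^\gamma e^{h(z)}$ with $h$ holomorphic near $0$.

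We read functions in a chart without renaming them. The symbols $\psi_\xi$, $\psi_y$, $D^2\psi$ and $\nabla_z$ refer to the variable $z$, while $\nabla$ is the gradient in $\Om$. We have $\dd x=J\dd z$, so $\log(1/y)$ is a function of type $E$. Moreover $\Delta_z\psi=J\om$, and particles move according to
\begin{equation}\label{ode}
\dot\xi=-\psi_y/J,\qquad\dot y=\psi_\xi/J .
\end{equation}
Extend $\psi$ and $f=J\om$ to $B_{r_0}$ as odd functions of $y$. Then
\begin{equation}\label{rep}
V:=\psi_\xi-i\psi_y=\mathcal C(f\mathbf 1_{B_{r_0}})+H,\qquad|f|\le C|z|^{2\gamma},
\end{equation}
where $H$ is holomorphic, with $|H|+|H'|\le C$ on $B_{r_0/2}$.

\begin{proposition}\label{prop:chart}
Given a chart, the following holds in $B^+_{2\delta}$ for small $\delta\in(0,1/10)$. If $|z-z'|\le|z|/2$, and for all $z,z'$ when $\gamma=0$,
\begin{equation}\label{LL}
|V(z)-V(z')|\le C|z-z'|\Big(1+J(z)\log\frac1{|z-z'|}\Big).
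\end{equation}
Moreover,
\begin{equation}\label{D2}
|D^2\psi|\le C+JE,\qquad|\psi_\xi|\le Cy\big(1+J\log(1/y)\big).
\end{equation}
If $p$ is not a singular corner, then $|u|\le C$ and $|\nabla u|\le E$. If $p$ is a singular corner, then $a:=\psi_y(0)$ satisfies $|a|\le C$ and
\begin{gather}
|V(z)+ia|\le C|z|(1+J),\label{Va}\\
|\nabla u|\le|\gamma|A+\frac CJ+E,\qquad\text{where }A:=\frac{|a|}{J|z|}.\label{strain}
\end{gather}
\end{proposition}

\begin{proof}
If $\gamma=0$, then $f$ is bounded, and \eqref{CZ} gives \eqref{LL}, \eqref{D2} and $|V|\le C$. Here we use that $\psi_\xi=0$ on the real axis.

Let $\gamma\ne0$, and consider the annulus $r/2\le|z|\le2r$. Split $f$ into its restriction to $\{r/4<|\zeta|<4r\}$ and the rest. The first part is $O(r^{2\gamma})$ and is handled by \eqref{CZ}. The contribution of the rest to $V$ is holomorphic on the annulus, with derivative at most
\[
C\int_{B_{r_0}}\frac{|\zeta|^{2\gamma}}{(r+|\zeta|)^2}\dd\zeta\le C(1+r^{2\gamma}).
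\]
This gives \eqref{LL}. It also gives the first bound in \eqref{D2}, because $\sum r^{2\gamma+2}<\infty$ over dyadic $r\le1$. Next, by \eqref{rep},
\begin{align*}
|V(z)-V(0)|&\le C|z|\Big(1+\int_{B_{r_0}}\frac{|\zeta|^{2\gamma-1}}{|z-\zeta|}\dd\zeta\Big)\le C|z|(1+J)&&\text{if }\gamma>-1/2,\\
|V(z)|&\le C+C\int_{B_{r_0}}\frac{|\zeta|^{2\gamma}}{|z-\zeta|}\dd\zeta\le C|z|J\log\frac1{|z|}&&\text{if }\gamma\le-1/2 .
\end{align*}
The first line is \eqref{Va}, since $V(0)=-ia$. The two lines give the bound on $\psi_\xi$ when $y>|z|/2$. When $y\le|z|/2$, that bound is \eqref{LL} with $z'=\xi$.

Finally, with $w=\Phi(z)$, the Hessian of $\psi$ in $\Om$ has eigenvalues $\om/2\pm2|\pa_w^2\psi|$, and
\[
2\pa_w^2\psi=\frac{\pa_zV-V\Phi''/\Phi'}{(\Phi')^2},\qquad|u|=\frac{|V|}{\sqrt J}.
\]
The remaining statements follow by inserting \eqref{Phi} and the bounds just obtained.
\end{proof}

By a finite covering, $|\nabla u|\le E$ outside any fixed neighborhood of the singular corners, and $u$ is bounded outside any fixed neighborhood of the reentrant ones. In the chart $\Phi_k$, the Green function of $\Hp$ gives $a=a_k(\om)$, with $P_k=-y/(\pi|z|^2)$.

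\section{The Lagrangian flow}\label{s3}

In this section $\Om$ is an arbitrary bounded simply connected domain. Let $\om$ be any function bounded by $M$ on $(0,T)\times\Om$, and let $u=K[\om]$. Since $u$ is locally log-Lipschitz, the particle located at $x$ at time $s$ has a unique trajectory $X(t,s,x)$, defined until it reaches $\pa\Om$ \cite{MP}. The flow preserves the Lebesgue measure where it is defined. Let $\Om_s[u]$ be the open set of those $x$ for which $X(\cdot,s,x)$ is defined on all of $[0,T]$.

\begin{lemma}\label{lem:ae}
The set of $x$ such that $\inf_td(X(t,s,x))\le\e$ has measure at most $|\{d<2\e\}|+T\kappa(\e)$. In particular, $\Om_s[u]$ has full measure.
\end{lemma}

\begin{proof}
Along a trajectory that goes from $\{d\ge2\e\}$ to $\{d\le\e\}$ we have $\int|u\cdot\nabla\eta_\e|(t,X)\dd t\ge1$. Integrate in $x$ and use incompressibility and Lemma \ref{lem:flux}.
\end{proof}

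The Sobolev regularity in the next lemma is known \cite{BN,ANS}. We include the short argument.

\begin{lemma}\label{lem:duhamel}
Let $0<t-t_0\le c_0/(4M)$ and $\phi\in C^1_c(\Om)$. Assume that the trajectories which lie in $\supp\phi$ at time $t$ are defined on $[t_0,t]$. For $s\in[t_0,t]$ set $\phi_s=\phi\circ X(t,s,\cdot)$, extended by zero.
\begin{enumerate}
\item The maps $X(s',s,\cdot)$, $s\le s'\le t$, are of class $W^{1,4}$ near $\supp\phi_s$. For almost every $x$ there, $\pa_{s'}DX=\nabla u(s',X)DX$.
\item If $\rho$ is bounded and weak-$*$ continuous in time, $F\in L^\infty_tL^2_x$ and $\pa_t\rho+\dv(u\rho+F)=0$, then
\[
\int_\Om\rho(t)\phi-\int_\Om\rho(t_0)\phi_{t_0}=\int_{t_0}^t\!\!\int_\Om F\cdot\nabla\phi_s\dd x\dd s .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
All the trajectories involved stay in a compact set, near which we mollify $u$ in space. The flows $X^n$ of the mollified fields $u^n$ converge uniformly to $X$. We have $|DX^n|\le\exp\int|\nabla u^n|(s',X^n)\dd s'$. By Jensen's inequality, incompressibility and \eqref{interior}, this is bounded in $L^4$. Also $\nabla u^n\circ X^n\to\nabla u\circ X$ in $L^2$, because the maps preserve the measure and converge uniformly. So the integral form of the linearized equation passes to the weak limit.

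For the second point, test the equation with $\phi^n_s=\phi\circ X^n(t,s,\cdot)$. The error $\iint\rho(u-u^n)\cdot\nabla\phi_s^n$ tends to $0$, and $\nabla\phi_s^n\rightharpoonup\nabla\phi_s$ in $L^2$.
\end{proof}

Taking $F=0$ and $\supp\phi\subset\Om_t[u]$, and iterating in time, we see that every solution satisfies
\begin{equation}\label{transport}
\om(t)=\om(s)\circ X(s,t,\cdot)\quad\text{a.e.}
\end{equation}
In particular, a solution starting in $\BM$ stays in $\BM$.

For two solutions $\om_1,\om_2$ we will always write
\[
\rho=\om_1-\om_2,\qquad\Theta=\psi_1-\psi_2,\qquad v=u_1-u_2=\nabla^\perp\Theta .
\]
Then $\pa_t\rho+\dv(u_1\rho+\om_2v)=0$. If $\rho(t_0)=0$, Lemma \ref{lem:duhamel} for the flow of $u_1$ gives
\begin{equation}\label{duh}
-\int_\Om\nabla\Theta(t)\cdot\nabla\phi=\int_{t_0}^t\!\!\int_\Om\om_2\,v\cdot\nabla\phi_s\dd x\dd s .
\end{equation}

\begin{lemma}\label{lem:compact}
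\begin{enumerate}
\item Let $\om^n\rightharpoonup\om$ weak-$*$ in $L^\infty((0,T)\times\Om)$, and let $Q\subset\Om_s[u]$ be compact. Then $Q\subset\Om_s[u^n]$ for large $n$, and $X^n(\cdot,s,\cdot)\to X(\cdot,s,\cdot)$ uniformly on $[0,T]\times Q$.
\item A sequence of solutions with values in $\BM$ has a subsequence that converges to a solution, weak-$*$ in space and uniformly in time. The velocities converge in $C([0,T];L^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fields $u^n$ are locally bounded and log-Lipschitz, uniformly in $n$. Also $\int u^n(t,Y(t))\dd t\to\int u(t,Y(t))\dd t$ along every compact curve $Y$ in $\Om$, because the Biot--Savart kernel is integrable. The first point follows from Ascoli's theorem and the uniqueness of the trajectories of $u$. The second follows from the equicontinuity in time given by \eqref{V} and the compactness of $K:L^2\to L^2$.
\end{proof}

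All our uniqueness proofs end with the following lemma. Given a flow $X$ and a function $E$, set
\[
G_{s,t}(x)=\exp\int_s^tE\big(s',X(s',s,x)\big)\dd s'\ \ge1 .
\]

\begin{lemma}\label{lem:gronwall}
Let $f$ be continuous on $[t_0,t_1]$. Let $g$ satisfy $\|g(s)\|_2\le f(s)$ and $\|g(s)\|_q\le C$ for some $q>2$. If
\[
f(t)\le C\int_{t_0}^t\|G_{s,t}\,g(s)\|_2\dd s\qquad\text{on }[t_0,t_1],
\]
then $f$ vanishes on a right neighborhood of $t_0$.
\end{lemma}

\begin{proof}
By Jensen's inequality and incompressibility, $\int_\Om G_{s,t}^{c/(t-s)}\le C$. H\"older's inequality and interpolation between $L^2$ and $L^q$ give, for some $\beta>0$ and for $t$ close to $t_0$,
\[
f(t)\le C\int_{t_0}^tf(s)^{1-\beta(t-s)}\dd s .
\]
For $0<\e<1$ let $\bar f(t)=\e^{\exp(-2\beta(t-t_0))}$. Since $1-r\ge e^{-2r}$ on $[0,1/2]$, we have $\bar f(s)^{1-\beta(t-s)}\le\bar f(t)$. So $f\le\bar f$ on $[t_0,t]$ implies $f(t)\le C(t-t_0)\bar f(t)$. By continuity, $f<\bar f$ on an interval independent of $\e$. Let $\e\to0$.
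\end{proof}

\section{Proof of Theorem \ref{thm:crit}}\label{s4}

\subsection{The corner coefficients}

Fix a singular corner, work in the chart $\Phi_k$, and drop the index $k$. For $\om\in\BM$ define
\[
q(\om)=\int_\Hp\om\,R\cdot\nabla_zP\dd z,\qquad R=\big(-\psi_y+a(\om)\mathbf 1_{B_\delta},\ \psi_\xi\big).
\]
The integral converges, because $R\in L^2(\Hp)$, $|\nabla_zP|\le C|z|^{-2}$, and $|R|\le C|z|(1+J)$ on $B_\delta^+$ by \eqref{Va}. The region $|z|<\e$ contributes $O(\e^m)$, where $m=\min(1,1+2\gamma)>0$.

\begin{lemma}\label{lem:zeros}
The functions $a$ and $q$ are weak-$*$ continuous on $\BM$. If $\om$ is a solution and $a(\om(t_0))=0$, then $t\mapsto a(\om(t))$ is differentiable at $t_0$, with derivative $q(\om(t_0))$.
\end{lemma}

\begin{proof}
We have $P\in L^1(\Om)$ since $\gamma>-1/2$, so $a$ is continuous. Weak-$*$ convergence of $\om$ implies strong convergence of $R$ in $L^2(\Hp)$. With the uniform bound near $0$, this gives the continuity of $q$.

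Write $a(t)$ and $q(t)$ for the values along the solution, and let $P_\e=\eta(|z|/\e)P$. By \eqref{transport},
\[
\frac{\rm d}{{\rm d}t}\int_\Om P_\e\om\dd x=\int_\Hp\om R\cdot\nabla_zP_\e\dd z-a\int_{B_\delta^+}\om\,\pa_\xi P_\e\dd z=q+O\Big(\e^m+|a|\log\frac1\e\Big).
\]
Also $\|P-P_\e\|_1\le C\e^m$. Put $h=|t-t_0|$ and choose $\e^m=h^2$. Then
\[
\Big|a(t)-\int_{t_0}^tq\Big|\le Ch^2+Ch|\log h|\sup_{|s-t_0|\le h}|a(s)| .
\]
For small $h$ this first shows that the supremum is $O(h)$. It then gives $a(t)=q(t_0)(t-t_0)+o(h)$.
\end{proof}

\subsection{Uniqueness by a weighted estimate}

Let $\om_1$ satisfy the assumption of Theorem \ref{thm:crit}. Let $\om_2$ be a solution that coincides with $\om_1$ on $[0,t_0]$, where $t_0<T$. By continuity in time, it suffices to show that they coincide slightly beyond $t_0$.

We write $u=u_1$ and $a_k(t)=a_k(\om_1(t))$. There are $t_1>t_0$ and signs $\epsilon_k=\pm1$ such that, on $[t_0,t_1]$,
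\[
\epsilon_ka_k\ge0\ \text{ at every singular corner},\qquad|a_k(t)|\ge c(t-t_0)\ \text{ if }\theta_k>\pi .
\]
We may assume that $t_1-t_0\le c_0/(4M)$ and that the sets $\Phi_k(B^+_{2\delta})$ are disjoint.

\medskip\noindent
\textbf{First step: three inequalities near a singular corner.} In the chart $\Phi_k$ let
\[
\ell=\operatorname{arcsinh}(\xi/y),\qquad\nabla_z\ell=\frac1{|z|}\Big(1,-\frac\xi y\Big),\qquad|\nabla_z\ell|=\frac1y .
\]
On $B_{2\delta}^+$ we have $|\ell|\le\log(2|z|/y)\le\log(1/y)$. By \eqref{ode}, \eqref{D2} and \eqref{Va},
\[
\epsilon_k\,u\cdot\nabla\ell=-A+O\Big(\frac1J+\log\frac1y\Big),\qquad u\cdot\nabla\log y=O\Big(\frac1J+\log\frac1y\Big).
\]
If $\gamma<0$, then $1/J\le C$. If $\gamma>0$, we distinguish the cases $|z|\le\e|a_k|$ and $|z|>\e|a_k|$ and obtain
\[
1/J\le\e A+C_\e|a_k(t)|^{-2\gamma}.
\]
The last term is integrable on $[t_0,t_1]$ because $2\gamma<1$. Hence for each $\e>0$ there is $\lambda\in L^1(t_0,t_1)$ such that, on $B_{2\delta}^+$,
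\begin{align}
|\nabla u|&\le(|\gamma|+\e)A+\lambda(t)+E,\label{i1}\\
\epsilon_k\,u\cdot\nabla\ell&\le-(1-\e)A+\lambda(t)+C\log(1/y),\label{i2}\\
|u\cdot\nabla\log y|&\le\e A+\lambda(t)+C\log(1/y).\label{i3}
\end{align}

\medskip\noindent
\textbf{Second step: the trajectories stay in $\Om$.} Suppose that a backward trajectory leaves $\Om$ at a time $t_*\ge t_0$. Since $u$ is bounded away from the reentrant corners, it converges to a point $p\in\pa\Om$. It lies in a chart at $p$ during some interval $(t_*,s_1]$, and $y(s)\to0$ as $s\to t_*$.

If $p$ is not a singular corner, \eqref{D2} gives $|\frac{\rm d}{{\rm d}s}\log y|\le C\log(1/y)$, which is incompatible with $y\to0$. If $p$ is a singular corner, take $\e=1/4$. Integrating \eqref{i2} gives
\[
\frac34\int_s^{s_1}A\le\log\frac1{y(s)}+C+C\int_s^{s_1}\log\frac1y .
\]
Inserting this into the integral of \eqref{i3}, we find
\[
\frac23\log\frac1{y(s)}\le C+C\int_s^{s_1}\log\frac1y .
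\]
By Gronwall's lemma $\log(1/y)$ is bounded, a contradiction. Thus \eqref{duh} holds for all $\phi\in C^1_c(\Om)$ and $t\in[t_0,t_1]$.

\medskip\noindent
\textbf{Third step: the weight.} Choose $\mu<1/2$ larger than $|\gamma_k|$ for all the singular corners. Let $0\le\chi_k\le1$ be a smooth function in the chart $\Phi_k$, equal to $1$ on $B_\delta$ and supported in $B_{2\delta}$. Summing over the singular corners, set
\[
L=\mu\sum_k\epsilon_k\chi_k\ell_k,\qquad W=e^L .
\]
Then, on all of $\Om$,
\begin{equation}\label{key}
|\nabla u|+u\cdot\nabla L\le C\lambda(t)+E .
\end{equation}
In $\Phi_k(B_\delta^+)$ this follows from \eqref{i1} and \eqref{i2}, with $\e$ so small that $|\gamma_k|+\e\le\mu(1-\e)$. Outside these sets we have $|\nabla u|\le E$ and $|u\cdot\nabla(\chi_k\ell_k)|\le C\log(1/y)$.

Integrating \eqref{key} along the trajectories and using the linearized equation, we get
\[
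|DX(t,s,x)|\le C\,\frac{W(x)}{W(X(t,s,x))}\,G_{s,t}(x).
\]
By \eqref{duh}, the Cauchy--Schwarz inequality and incompressibility,
\begin{equation}\label{dual}
\Big|\int_\Om\nabla\Theta(t)\cdot\nabla\phi\Big|\le C\,\|W^{-1}\nabla\phi\|_2\ I(t),\qquad I(t):=\int_{t_0}^t\|G_{s,t}Wv(s)\|_2\dd s .
\end{equation}
By density, this holds for all Lipschitz $\phi$ with compact support in $\Om$.

\medskip\noindent
\textbf{Fourth step: the elliptic estimate.} Define $\tilde L$ like $L$, with $\ell_k$ replaced by ${\rm sgn}(\ell_k)(|\ell_k|-n)_+$ for a large number $n$. Then $\tilde W:=e^{\tilde L}\approx W$. Since $y(\log(1/y)-n)_+\le e^{-n}$, we can fix $n$ so that $|\nabla_z\tilde L|\le\mu'/y$ in each chart, with $\mu'<1/2$. We apply Hardy's inequality $\int_0^rg^2y^{-2}\dd y\le4\int_0^rg_y^2\dd y$, valid when $g(0)=0$, on the vertical segments of $B_{2\delta}^+$. By conformal invariance,
\begin{equation}\label{hardy}
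\|g\nabla\tilde L\|_2\le2\mu'\|\nabla g\|_2\qquad\text{for all }g\in H^1_0(\Om).
\end{equation}

In the charts we have $|\nabla_z\Theta|\le C$, $|\Theta|\le Cy$ and $W\le y^{-\mu}$. Outside them $W=1$ and $v$ is bounded. As $\mu<1/2$, it follows that $h:=\tilde W\Theta(t)$ belongs to $H^1_0(\Om)$. It also follows that $Wv$ is bounded in $L^q$ for some $q>2$, uniformly in time. In particular, $t\mapsto\|Wv(t)\|_2$ is continuous.

Take $\phi=\tilde Wg$ in \eqref{dual}, with $g\in C_c^\infty(\Om)$. Using \eqref{hardy}, we obtain
\[
\Big|\int_\Om(\nabla h-h\nabla\tilde L)\cdot(\nabla g+g\nabla\tilde L)\Big|\le C\|\nabla g\|_2\,I(t).
\]
Let $g\to h$ in $H^1_0$. The left-hand side tends to $\|\nabla h\|_2^2-\|h\nabla\tilde L\|_2^2\ge(1-4\mu'^2)\|\nabla h\|_2^2$. Therefore
\[
\|Wv(t)\|_2\le C\|\nabla h-h\nabla\tilde L\|_2\le C\|\nabla h\|_2\le C\,I(t).
\]
By Lemma \ref{lem:gronwall}, $v=0$ slightly beyond $t_0$. This proves Theorem \ref{thm:crit}.\qed

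\section{Proof of Theorems \ref{thm:any} and \ref{thm:generic}}\label{s5}

\subsection{Solutions that avoid the boundary}

Here $\Om$ is arbitrary. A solution on $[0,T]$ is called \emph{interior} if $\supp\om(0)$ is a compact subset of $\Om_0[u]$. By \eqref{transport}, its support then stays in a compact subset of $\Om$. The next lemma is essentially \cite[Prop.~3.2]{LZ}.

\begin{lemma}\label{lem:int}
A solution that coincides with an interior solution at one time coincides with it on $[0,T]$.
\end{lemma}

\begin{proof}
Let $\om_1$ be interior and $\om_2(t_0)=\om_1(t_0)$. The equations are invariant under $\om(t)\mapsto-\om(-t)$, so it suffices to consider $t$ slightly larger than $t_0$. For such $t$, by \eqref{transport}, both vorticities are supported in a compact set $Q$. Let $\chi\in C_c^\infty(\Om)$ equal $1$ near $Q$. For a short time, the trajectories meeting $\supp\chi$ stay in a compact set, where \eqref{interior} holds.

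Take $\phi=\chi\Theta(t)$ in \eqref{duh}. The left-hand side is $\int\rho\chi\Theta=\int\rho\Theta=-\|v(t)\|_2^2$, and $\|\nabla\phi\|_2\le C\|v(t)\|_2$. Hence $\|v(t)\|_2\le C\int_{t_0}^t\|G_{s,t}\mathbf 1_Qv(s)\|_2\dd s$, and Lemma \ref{lem:gronwall} applies.
\end{proof}

\begin{proposition}\label{prop:delete}
Let $\om_0\in\BM$ and $T>0$. There are functions $\chi:\Om\to[0,1]$, with $|\{\chi\ne1\}|$ arbitrarily small, such that $\chi\om_0$ is the datum of an interior solution on $[0,T]$.
\end{proposition}

\begin{proof}
Fix $\e>0$. Let $\mathcal K$ be the closed ball of radius $M$ in $L^\infty((0,T)\times\Om)$. With the weak-$*$ topology it is convex, compact and metrizable. For $\om\in\mathcal K$, let $X$ be the flow of $u=K[\om]$ and set
\[
m(x)=\min_{0\le t\le T}d(X(t,0,x))\ \text{ on }\Om_0[u],\qquad m=0\ \text{ elsewhere}.
\]
Define
\[
\chi=\eta(m/\e),\qquad\mathcal F(\om)(t)=(\chi\om_0)\circ X(0,t,\cdot).
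\]
Then $\mathcal F$ maps $\mathcal K$ into itself, and for every test function $\phi$,
\[
\iint\mathcal F(\om)\,\phi=\int_0^T\!\!\int_\Om\eta(m(x)/\e)\,\om_0(x)\,\phi(t,X(t,0,x))\dd x\dd t .
\]
If $\om^n\rightharpoonup\om$ in $\mathcal K$, the integrands converge almost everywhere by Lemmas \ref{lem:ae} and \ref{lem:compact}. So $\mathcal F$ is continuous, and it has a fixed point by the Schauder--Tychonoff theorem.

This fixed point is a solution with datum $\chi\om_0$. The datum is supported in $\{m\ge\e\}$, which is a compact subset of $\Om_0[u]$. By Lemma \ref{lem:ae},
\[
|\{\chi\ne1\}|\le|\{d<4\e\}|+T\kappa(2\e).
\]
This bound does not depend on the fixed point, and it tends to $0$ with $\e$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:any}.} The first statement follows from Proposition \ref{prop:delete} and Lemma \ref{lem:int}. For $\om_0\in\BM$, let $\Delta_T(\om_0)$ be the diameter in $C([0,T];L^2)$ of the set of velocities of the solutions starting from $\om_0$. By Lemma \ref{lem:compact}, $\Delta_T$ is upper semicontinuous, and we have just seen that it vanishes on a dense set. So the sets $\{\Delta_n<1/n\}$, $n\in\mathbb N$, are open and dense. By Baire's theorem their intersection is dense. On it, two global solutions with the same datum coincide.\qed

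\subsection{Removing the multiple zeros}

Assume (H). Call a solution \emph{nondegenerate} on an interval if $|a_k(\om(t))|+|q_k(\om(t))|>0$ on this interval for every singular corner. By Lemma \ref{lem:zeros}, this means that all the zeros are simple. Let $\mathcal G$ be the set of data in $\BM$ that have a solution which is nondegenerate on $[0,T]$. By Theorem \ref{thm:crit}, it is their only solution. It remains to prove that $\mathcal G$ is open and dense.

\medskip\noindent
\textbf{First step: $\mathcal G$ is weak-$*$ open.} Suppose that $\om_0^n\in\BM\setminus\mathcal G$ converges weak-$*$ to $\om_0\in\mathcal G$. Take solutions $\om^n$, and times $t_n$ at which $a_k=q_k=0$ for some $k$. Along a subsequence, $k$ is fixed, $t_n\to t$, and $\om^n$ converges to the unique solution $\om$ by Lemma \ref{lem:compact}. By Lemma \ref{lem:zeros}, $a_k(\om(t))=q_k(\om(t))=0$, a contradiction.

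\medskip\noindent
\textbf{Second step: smooth interior solutions.} We record two facts.

(a) Let $\om$ be interior and let $Q\subset\Om_s[u]$ be compact. Let $\om^n$ be uniformly bounded solutions on $[0,T]$, with $\om^n(s)$ supported in $Q$ and converging to $\om(s)$ in $L^1$. By Lemmas \ref{lem:compact} and \ref{lem:int}, $\om^n$ converges to $\om$ and the flows converge uniformly on $Q$. In particular $\om^n$ is interior for large $n$.

(b) An interior solution that is smooth at one time is smooth in space at all times. Its $C^j$ norms are bounded in terms of higher norms at that time and of a compact set containing the supports. Indeed, the flow of a log-Lipschitz field is H\"older continuous, so $\om$ is H\"older continuous. One then applies in turn the interior Schauder estimates and \eqref{transport}, as often as needed.

Fix $\om_0\in\BM$, which we may assume nonzero, and fix $\e>0$. Apply Proposition \ref{prop:delete}, mollify the datum, and multiply it by a number slightly less than $1$. By (a) and (b), we obtain a nonzero smooth interior solution $\om^*$ with $\|\om^*\|_\infty<M$ and $\|\om^*(0)-\om_0\|_1<\e$.

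Choose a compact set $Q\subset\Om$ and a number $M_1$ so that $\om^*$ belongs to the class $\mathcal S$ of smooth interior solutions that are supported in the interior of $Q$ and satisfy
\[
\sup|\om|<M,\quad\sup|\nabla\om|<M_1,\quad\|\om(0)\|_2>\tfrac12\|\om^*(0)\|_2,\quad\|\om(0)-\om_0\|_1<\e .
\]
It suffices to find an element of $\mathcal S$ that is nondegenerate on $[0,T]$.

\medskip\noindent
\textbf{Third step: transversality.} Let $\om\in\mathcal S$ and $s\in[0,T)$. For small $\lambda\in\R$, let $\om^\lambda$ be the solution on $[0,T]$ such that
\[
\om^\lambda(s)=\om(s)+\lambda\,\om(s)^2 .
\]
By (a) and (b), $\om^\lambda\to\om$ in $C([0,T];C^1)$ as $\lambda\to0$, and $\om^\lambda\in\mathcal S$ for small $\lambda$. The constants below depend on $\mathcal S$ but not on $\om$ or $s$.

Since $|\nabla\om^\lambda|<M_1$, the $L^2$ estimate for \eqref{V} gives $\|\om^\lambda(t)-\om^{\lambda'}(t)\|_2\le C|\lambda-\lambda'|$. Fix a singular corner and set $F(t,\lambda)=a_k(\om^\lambda(t))$. Then
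\[
\pa_tF=\int_Q\om^\lambda\,K[\om^\lambda]\cdot\nabla P_k\dd x
\]
is Lipschitz in $(t,\lambda)$. As $P_k\le-c$ on $Q$ and the $L^2$ norm is conserved,
\[
|F(s,\lambda)-F(s,\lambda')|=|\lambda-\lambda'|\int_Q|P_k|\,\om(s)^2\ge c|\lambda-\lambda'| .
\]
Hence there is $h>0$, depending only on $\mathcal S$, such that
\begin{equation}\label{trans}
|F(t,\lambda)-F(t,\lambda')|\ge\tfrac c2|\lambda-\lambda'|\qquad\text{for }t\in I_s:=[s,\min(s+h,T)].
\end{equation}

We now count as in the proof of Sard's theorem. Cut $I_s$ into $n$ equal intervals. If $F(\cdot,\lambda)$ has a multiple zero in one of them, then $|F(\cdot,\lambda)|\le Cn^{-2}$ at its left endpoint. By \eqref{trans}, such $\lambda$ form a set of diameter $O(n^{-2})$. Summing over the intervals and letting $n\to\infty$, we see that $\om^\lambda$ is nondegenerate on $I_s$ for almost every small $\lambda$.

If $\om$ is nondegenerate on $[0,s]$, then so is $\om^\lambda$ for small $\lambda$, by continuity of $a_k$ and $q_k$. Starting from $\om^*$ and taking $s=0,h,2h,\dots$, we reach $T$ after finitely many perturbations. This proves Theorem \ref{thm:generic}.\qed

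\section{Proof of Theorem \ref{thm:holder}}\label{s6}

We may assume that there is at least one corner. Set
\[
b_k=1+2\gamma_k\in(0,1),\qquad b=\min_kb_k,\qquad\sigma=\alpha b .
\]
The assumption on the angles is equivalent to
\begin{equation}\label{sigma}
\sigma\ge1-b .
\end{equation}
We use the periodic coordinates $\Psi(z)=\Tc^{-1}(e^{iz})$, $z\in\Hp$, and now write $J=|\Psi'|^2$. Each real translate of $\Psi$ is a chart. Let $\xi_k\in\R$ be a preimage of $x_k$. The following proposition is proved in Section \ref{s7}.

\begin{proposition}\label{prop:bdry}
Under the assumptions of Theorem \ref{thm:holder}, every solution on $[0,T]$ has the following properties.
\begin{enumerate}
\item All the trajectories are defined on $[0,T]$, and $d(X(t,s,x))\approx d(x)$.
\item There is a function $\om_\pa(t,\cdot)$ on $\pa D$ such that $|\om(t,x)-\om_\pa(t,\zeta)|\le C|\Tc(x)-\zeta|^\sigma$ for all $x\in\Om$ and $\zeta\in\pa D$.
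\item In the chart $\Psi(\xi_k+\cdot)$, on $B^+_{2\delta}$, we have $|\psi_\xi|\le CyJ$ and $|\psi_{\xi\xi}|\le J(y/|z|)^\sigma E$.
\end{enumerate}
\end{proposition}

Let $\om_1,\om_2$ be two solutions on $[0,T]$ with datum $\om_0$, which coincide on $[0,t_0]$. The proposition applies to both. Let $X$ be the flow of $u=u_1$.

\medskip\noindent
\textbf{First step: the deformation.} We claim that, for small $t-s\ge0$,
\begin{equation}\label{defo}
|DX(t,s,x)|\le C\,d(x)^{b-1}G_{s,t}(x).
\end{equation}
Since $u$ is bounded, during a short time a trajectory either stays away from the corners or stays in the half-disk $B_{2\delta}^+$ of one corner. In the first case $|\nabla u|\le E$ along it, and \eqref{defo} is clear.

In the second case we work in the chart of the corner. There $J\approx|z|^{b_k-1}$ and $|\nabla_z^jJ|\le CJ|z|^{-j}$ for $j=1,2$. Introduce
\[
Z=(\tau,\,y^{b_k}),\qquad\tau(\xi,y)=\int_0^\xi J(\xi',y)\dd\xi' .
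\]
We have $|\tau_y|\le Cy^{b_k-1}$ and $|\tau_{yy}|\le Cy^{b_k-2}$. So for a vector $w=(w_1,w_2)$ in the chart,
\begin{equation}\label{norm}
|DZ\,w|\approx J|w_1|+y^{b_k-1}|w_2| .
\end{equation}
By \eqref{ode}, the velocity in these coordinates is
\[
U:=u\cdot\nabla Z=\big(-\psi_y+\tau_yn,\ b_ky^{b_k-1}n\big),\qquad n:=\psi_\xi/J .
\]
By Proposition \ref{prop:bdry}, \eqref{D2} and \eqref{sigma},
\[
|n|\le Cy,\qquad|\pa_yn|\le E,\qquad|\pa_\xi n|\le(y/|z|)^{\sigma}E\le Jy^{1-b_k}E .
\]
Using also $\tau_{\xi y}=J_y$, $|D^2\psi|\le JE$ and $J\le Cy^{b_k-1}$, we find
\[
|\pa_\xi U|\le JE,\qquad|\pa_yU|\le y^{b_k-1}E .
\]
By \eqref{norm}, this says that $|DU\,w|\le E|DZ\,w|$. If $w(t)$ solves the linearized equation along the trajectory, then $\frac{\rm d}{{\rm d}t}(DZ\,w)=DU\,w$. Hence $|DZ\,w|(t)\le G_{s,t}\,|DZ\,w|(s)$.

The length of $w$ in $\Om$ is $\sqrt J|w|$. Since $J\ge c$, \eqref{norm} gives
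\[
c\sqrt J|w|\le|DZ\,w|\le Cy^{b-1}\sqrt J|w| ,
\]
and \eqref{defo} follows.

\medskip\noindent
\textbf{Second step: conclusion.} The boundary function $\om_\pa(s)$ of $\om_2$ is bounded in $C^\sigma(\pa D)$. Let $\bar\om(s)$ be its harmonic extension, composed with $\Tc$. As $\sigma<1$ and $|\Tc'|\le C$,
\[
|\om_2-\bar\om|\le Cd^\sigma,\qquad|\nabla\bar\om|\le Cd^{\sigma-1}.
\]
For $\phi\in C^1_c(\Om)$, the inner integral in \eqref{duh} equals
\[
\int_\Om(\om_2-\bar\om)\,v\cdot\nabla\phi_s-\int_\Om\phi_s\,v\cdot\nabla\bar\om .
\]
By \eqref{defo} and \eqref{sigma}, the first term is at most $C\|G_{s,t}v(s)\|_2\|\nabla\phi\|_2$.

Since $d$ stays comparable along the trajectories, the second term is at most $C\|v(s)\|_2\|d^{\sigma-1}\phi\|_2$. We have $|(\Tc^{-1})'|^2\le Cd^{b-1}$ and $2\sigma+b\ge1$. Hardy's inequality in the disk then gives
\[
\|d^{\sigma-1}\phi\|_2^2\le C\int_D\phi^2d^{2\sigma+b-3}\le C\int_D\frac{\phi^2}{d^2}\le C\|\nabla\phi\|_2^2 .
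\]
Letting $\phi\to\Theta(t)$ in $H^1_0$, we obtain
\[
\|v(t)\|_2\le C\int_{t_0}^t\|G_{s,t}v(s)\|_2\dd s .
\]
As $v$ is bounded, Lemma \ref{lem:gronwall} shows that the solutions coincide slightly beyond $t_0$. This proves Theorem \ref{thm:holder}.\qed

\section{Proof of Proposition \ref{prop:bdry}}\label{s7}

We work in the strip $0\le y\le1$ of the coordinates $\Psi$. Let $r(z)$ be the minimum of $1$ and the distance from $z$ to the points $\xi_k+2\pi j$, $j\in\mathbb Z$. By \eqref{Phi}, $J\approx r^{b_k-1}$ near $\xi_k$, and in the whole strip
\[
c\le J\le Cr^{b-1},\qquad|\nabla_zJ|\le CJ/r .
\]
By Proposition \ref{prop:chart}, $V$ is bounded and
\begin{align}
|V(z)-V(\xi_k)|&\le C|z-\xi_k|^{b_k},\label{c1}\\
|V(z)-V(\xi)|&\le CJ(\xi)\,|z-\xi|\,\Lambda(|z-\xi|)\qquad\text{for real $\xi$ and }|z-\xi|\le r(\xi)/2,\label{c2}
\end{align}
where $\Lambda(h)=1+|\log h|$. We first show that the logarithm disappears when the vorticity is H\"older continuous at the boundary.

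\begin{lemma}\label{lem:schauder}
Let $\om\in\BM$ and $s\in(0,1)$. Assume that $|\om(z)-\om_\pa(\xi)|\le C|z-\xi|^s$ for some function $\om_\pa$, all $z$ in the strip and all real $\xi$. Then \eqref{c2} holds with $\Lambda\equiv1$, and $|\psi_{\xi\xi}|\le J(y/r)^sE$ for $y\le1/2$.
\end{lemma}

\begin{proof}
Fix a real $\xi$ with $r=r(\xi)>0$. Write $J_0=J(\xi)$ and let $B$ be the disk of center $\xi$ and radius $3r/4$. Let $\tilde\psi$ be the odd extension to $B$ of $\psi-\frac12J_0\,\om_\pa(\xi)\,y^2$. Its Laplacian $\tilde f$ satisfies
\[
|\tilde f(\zeta)|\le CJ_0\,(|\zeta-\xi|/r)^s .
\]
Write $\tilde V=\tilde\psi_\xi-i\tilde\psi_y=\mathcal C(\tilde f\mathbf 1_B)+\tilde H$, with $\tilde H$ holomorphic. By \eqref{c1}, or by the boundedness of $V$ when $r\approx1$, the oscillation of $\tilde H$ on $B$ is $O(J_0r)$. So $|\tilde H'|+r|\tilde H''|\le CJ_0$ for $|z-\xi|\le r/2$. For such $z$,
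\[
|\tilde V(z)-\tilde V(\xi)|\le C|z-\xi|\Big(J_0+\int_B\frac{|\tilde f(\zeta)|}{|\zeta-\xi||\zeta-z|}\dd\zeta\Big)\le CJ_0|z-\xi| .
\]
This is the first claim.

Next let $h\le r/16$ and $S=[\xi-h,\xi+h]\times[h,2h]$. On $S$ we have $\psi_{\xi\xi}=\tilde\psi_{\xi\xi}$. Split $\tilde\psi$ into the Newtonian potential of $\tilde f\mathbf 1_{\{|\zeta-\xi|<6h\}}$ and a remainder. By \eqref{CZ}, the second derivatives of the potential are bounded on $S$ by $J_0(h/r)^sE_S$, where $e^{cE_S}$ has bounded mean on $S$.

The remainder is odd in $y$ and harmonic in $\{|z-\xi|<6h\}$, so its derivative $\pa_\xi^2$ vanishes on the real axis there. On $\{|z-\xi|<3h\}$ its third derivatives are at most
\[
C\int_{B\cap\{|\zeta-\xi|>6h\}}\frac{|\tilde f(\zeta)|}{|\zeta-\xi|^3}\dd\zeta+\frac{CJ_0}r\le\frac{CJ_0}h\Big(\frac hr\Big)^s .
\]
Thus $|\psi_{\xi\xi}|\le CJ(y/r)^s(1+E_S)$ on $S$. Such rectangles cover the region $y\le cr(z)$ with bounded overlap, and $J\approx J_0$ on each of them. In the remaining region we use \eqref{D2}.
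\end{proof}

Now let $\om$ be a solution with datum $\om_0$. We compare the trajectories near the boundary with a one-dimensional flow. The comparison is made twice, first with $\Lambda(h)=1+|\log h|$ and then with $\Lambda\equiv1$.

\medskip\noindent
\textbf{First step: the flow on the boundary.} Set $\tau(\xi,y)=\int_0^\xi J(\xi',y)\dd\xi'$ and $\tau_0(\xi)=\tau(\xi,0)$. By \eqref{ode}, $\dot\xi$ is bounded, so we only need a bounded range of $\xi$. On it,
\begin{equation}\label{tau}
\begin{gathered}
|\tau_y|\le Cy^{b-1},\qquad|\tau(\xi,y)-\tau_0(\xi)|\le Cy^b,\\
c|\xi-\xi'|\le|\tau_0(\xi)-\tau_0(\xi')|\le C|\xi-\xi'|^b .
\end{gathered}
\end{equation}
Define $\mathsf B(t,\tau_0(\xi))=-\psi_y(t,\xi,0)$. Suppose that \eqref{c2} holds on $[0,T]$ with one of the two functions $\Lambda$. Then
\begin{gather}
|\psi_\xi|\le CyJ\Lambda(y),\qquad|\psi_y(\xi,y)-\psi_y(\xi,0)|\le Cy^b\Lambda(y),\label{c3}\\
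|\mathsf B(t,\tau)-\mathsf B(t,\tau')|\le C|\tau-\tau'|\,\Lambda(|\tau-\tau'|).\label{c4}
\end{gather}
Indeed, \eqref{c3} follows from \eqref{c2} if $y\le r(\xi)/2$, and from \eqref{c1} otherwise. For \eqref{c4}, let $\xi,\xi'$ be the corresponding points, which we may assume close to each other. If $|\xi-\xi'|\le r(\xi)/2$, then $|\tau-\tau'|\approx J(\xi)|\xi-\xi'|$, and we use \eqref{c2} and \eqref{tau}. Otherwise both points are within $C|\xi-\xi'|$ of a corner. Then $|\tau-\tau'|\approx|\xi-\xi'|^{b_k}$, and we use \eqref{c1}.

Along a trajectory, \eqref{ode} gives $\dot\tau=-\psi_y+\tau_y\psi_\xi/J$. By \eqref{tau}, \eqref{c3} and \eqref{c4}, for $y\le1/2$,
\begin{equation}\label{reduced}
|\dot y|\le Cy\Lambda(y),\qquad|\dot\tau-\mathsf B(t,\tau)|\le Cy^b\Lambda(y).
\end{equation}
In particular, no trajectory reaches the boundary, as was first shown in \cite{LZ}. So \eqref{transport} defines $\om(t)$ at every point.

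Let $Y(t,s,\cdot)$ be the flow of $\mathsf B$ on $\R$, and set
\[
g=\om_0\circ\Psi\circ\tau_0^{-1},\qquad\om_\pa(t,\xi)=g\big(Y(0,t,\tau_0(\xi))\big).
\]
The function $\om_\pa(t,\cdot)$ is $2\pi$-periodic. Since $|\Psi'|=\sqrt J\le CJ$, the map $\Psi\circ\tau_0^{-1}$ is Lipschitz and $|\Psi(z)-\Psi(\xi)|\le Cy^b$ for $z=\xi+iy$. With \eqref{tau}, this gives
\begin{equation}\label{data}
g\in C^{0,\alpha}(\R),\qquad|\om_0(z)-g(\tau(z))|\le Cy^{\alpha b}.
\end{equation}
Let $z=\xi+iy$ be close to the boundary, and let $z_0=\xi_0+iy_0$ be the initial position of the particle that is at $z$ at time $t$. Then $\om(t,z)=\om_0(z_0)$, and by \eqref{data},
\begin{equation}\label{compare}
|\om(t,z)-\om_\pa(t,\xi)|\le Cy_0^{\alpha b}+C\big|\tau(z_0)-Y(0,t,\tau_0(\xi))\big|^\alpha .
\end{equation}

\medskip\noindent
\textbf{Second step: a first H\"older exponent.} Take $\Lambda(h)=1+|\log h|$. Integrating the first inequality in \eqref{reduced}, we find that the height of the particle stays below $Cy^\beta$ on $[0,T]$, for some $\beta>0$. The distance $e(s)=|\tau(z(s))-Y(s,t,\tau_0(\xi))|$ then satisfies
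\[
e(t)\le Cy^b,\qquad|\dot e|\le Ce\Lambda(e)+Cy^{\beta b/2}.
\]
So $e(0)$ is bounded by a positive power of $y$. By \eqref{c4}, the maps $Y(0,t,\cdot)$ are uniformly H\"older continuous, and hence so is $\om_\pa(t,\cdot)$. By \eqref{compare}, the assumption of Lemma \ref{lem:schauder} holds on $[0,T]$ with some exponent $s>0$. Therefore \eqref{c2} holds on $[0,T]$ with $\Lambda\equiv1$.

\medskip\noindent
\textbf{Third step: the exponent $\sigma$.} We repeat the argument with $\Lambda\equiv1$. The height of a particle now stays comparable to $y$, which proves the first point of the proposition. Gronwall's lemma gives $e(0)\le Cy^b$, and the maps $Y(0,t,\cdot)$ are uniformly Lipschitz. By \eqref{compare}, \eqref{data} and \eqref{tau},
\[
|\om(t,z)-\om_\pa(t,\xi)|\le Cy^{\alpha b},\qquad|\om_\pa(t,\xi)-\om_\pa(t,\xi')|\le C|\xi-\xi'|^{\alpha b}.
\]
This is the second point. The third follows from \eqref{c3} with $\Lambda\equiv1$ and from Lemma \ref{lem:schauder} with $s=\sigma$.\qed

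\end{document}
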